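\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\LIR}{\Lambda_{\rm IR}}
\newcommand{\LUV}{\Lambda_{\rm UV}}
\newcommand{\TeV}{\ {\rm TeV}}
\numberwithin{equation}{section}

\title{\bf Flavor alignment from dynamical scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Generating the light Yukawa couplings at separate thresholds was proposed as a way to keep the Higgs composite at a few TeV without imposing flavor symmetries. Kaon mixing limited this proposal to a Higgs operator of dimension $d_H\lesssim2$, and present data disfavor a few-TeV scale even there. We show how to remove both obstacles. If the thresholds are masses of fermionic constituents, the strong sector accidentally conserves CP and one number per family. A stage of running in which the doublet mixings are relevant then aligns generic complex UV couplings, and the new contributions to $\epsilon_K$ become proportional to the Jarlskog invariant, up to a small remainder. No non-abelian flavor symmetry is needed, either imposed or emergent. We give a choice of anomalous dimensions for which the flavor and CP bounds on the compositeness scale, estimated by the usual power counting, stay below 3~TeV for every $2\le d_H\le3$.
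\end{abstract}

\section{Introduction}

A composite Higgs requires the SM fermions to couple to the strong sector, and these couplings induce flavor and CP violation at the compositeness scale $\LIR$. With anarchic partial compositeness~\cite{Kaplan}, $\epsilon_K$ now requires $\LIR\gtrsim20$~TeV, and the electron electric dipole moment (EDM) requires hundreds of TeV~\cite{GRRV}.

Panico and Pomarol~\cite{PP} proposed that the operators mixing with a light fermion $f$ decouple at a scale $\Lambda_f>\LIR$. They leave behind a bilinear $\bar f_L{\cal O}_Hf_R$, where ${\cal O}_H$ is the Higgs operator, of dimension $d_H$. With the data of 2016 this allowed $\LIR$ of a few TeV without extra symmetries. Two problems remain. The first is the left-right contribution to $\epsilon_K$ from the light-quark thresholds. With the limits of Table~\ref{tab:exp} and order-one ratios of mixings, it gives
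\be
\LIR\gtrsim 8\,\left(\Lambda_{d,s}/\LIR\right)^{d_H-2}\TeV\,.
\label{old}
\ee
This is why Ref.~\cite{PP} required $d_H\lesssim2$. At large $N$, naturalness requires $d_H\geq2$, so essentially a single value survives. The second problem is flavor-blind CP violation, which the thresholds do not suppress. The three-gluon operator alone demands $\LIR\gtrsim110\TeV/g_*$~\cite{GRRV}, where $g_*$ is the coupling of the strong sector. A few-TeV strong sector must therefore conserve CP, at least accidentally.

The usual way to reach a low scale is to add a $U(3)$ or $U(2)$ flavor symmetry that some of the mixings also respect~\cite{RW,Barbieri,GRRV}. It can follow from a deconstructed gauge group~\cite{Decon}. Agashe, Ricci and Sundrum~\cite{ARS} showed that it can also emerge from the running. In their main example a $U(3)^2$-symmetric strong sector drives the right-handed mixings to the identity. This gives minimal flavor violation and $\LIR\gtrsim10$~TeV. They also consider less symmetric variants.

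In this article we show that the multi-scale framework can do without any non-abelian symmetry. We take the thresholds to be constituent masses, one of the options listed in Ref.~\cite{PP}, and use the fact that constituent numbers are then accidentally conserved. The elementary fermions couple to the strong sector through generic complex matrices. We find that:
\begin{itemize}
\item Running can confine flavor and CP violation to the kinetic term of $d_R$, up to a small parameter $\delta$. The families need not be degenerate in any respect.
\item For $\delta\to0$ every $\Delta F=2$ coefficient is a \emph{real} quadratic form in the CKM products $V_{ki}^*V_{kj}$, and the EDMs vanish. In our example the coefficient 8 in \eq{old} drops to 0.4.
\item Operators that join a light family to the top doublet are then as important as the purely light ones. They were not considered in Ref.~\cite{PP}. Their combined bound scales as $(\Lambda_f/\LIR)^{(d_H-3)/2}$.
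\item One set of mixings passes the flavor and CP bounds with $\LIR=3$~TeV for all $2\le d_H\le3$ (Table~\ref{tab:res}). This range extends from the naturalness limit to the classical dimension of a fermion bilinear.
\end{itemize}

Several ingredients are borrowed. Alignment by relevant mixings is the idea of Ref.~\cite{ARS}, which rests on the fixed point of Ref.~\cite{CP} (see also Ref.~\cite{NS}). We extend it to non-degenerate operators and apply it to the doublets. Abelian bulk symmetries with UV kinetic mixing were used in Ref.~\cite{CFW}, where a further $U(1)$ is imposed on the elementary sector. A $U(1)^3\times{\rm CP}$ strong sector was studied for leptons in Refs.~\cite{FNSV,DEPS}, and a multi-brane model was built in Ref.~\cite{FILSS}. To our knowledge, the protection of $\epsilon_K$ by accidental abelian symmetries alone, and the resulting range of $d_H$, are new.

Our results have two different standings. The alignment inequality and the flavor structure hold to all orders in the strong coupling, neglecting loops of elementary fermions. The size of those loops and all bounds on $\LIR$ are power-counting estimates with order-one uncertainties, as in Refs.~\cite{PP,GRRV}. As in those works, operator dimensions are inputs, and we do not exhibit a gauge theory that has them. We do not address direct searches or electroweak precision tests, which can require a larger $\LIR$.

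\section{Constituent thresholds and flavor alignment}
\label{sec:frame}

We begin with the quarks. At a high scale $\LUV$ each multiplet $f=Q,u,d$ couples to three operators of the strong sector,
\be
{\cal L}_{\rm lin}=\sum_{i,k}h^f_{ik}\,\bar f_i^{\,\rm el}\,{\cal O}_{fk}+{\rm h.c.}\,,\qquad {\rm Dim}[{\cal O}_{fk}]=\tfrac52+\gamma_{fk}\,.
\ee
The operators of family $k$ decouple at $\Lambda_k$, with $\Lambda_1>\Lambda_2>\Lambda_3=\LIR$. The $\gamma_{fk}$ can change at each threshold. We make four assumptions.

\begin{enumerate}
\item[(A)] \emph{The strong sector conserves CP and three numbers $U(1)_k$, with ${\cal O}_{fk}$ carrying one unit of the $k$-th.}
\item[(B)] \emph{The $h^f$ are generic invertible complex matrices.}
\item[(C)] \emph{In a window $\Lambda_0<\mu<\LUV$, with $\Lambda_0>\Lambda_1$, the mixings of the three doublets and of two up singlets are relevant ($\gamma<0$). Those of the down singlets are not.}
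\item[(D)] \emph{Coefficients follow the one-coupling power counting of Ref.~\cite{PP}.} Dipoles carry a loop factor $\kappa=g_*^2/16\pi^2$. The custodial group includes $P_{LR}$~\cite{PLR}.
\end{enumerate}

Assumption (A) need not be imposed by hand. Take a QCD-like theory in which ${\cal O}_{fk}$ contains one Dirac constituent $\chi_k$, whose mass sets $\Lambda_k$ for $k=1,2$. Let the $\chi_k$ belong to inequivalent representations, and let some constituent be massless. Gauge invariance forbids $\bar\chi_k\chi_l$ for $k\neq l$. The phases of the masses can be moved into the vacuum angle of the strong group, and a chiral rotation of the massless field removes that angle. The most general renormalizable Lagrangian thus has the symmetries in (A), and vector-like theories are not expected to break them spontaneously~\cite{VW}.\footnote{We assume that symmetry-violating operators generated at $\LUV$ are irrelevant enough that their relative effect on $\langle{\cal O}_{fk}\bar{\cal O}_{fl}\rangle$ falls faster than $(\mu/\LUV)^{2|\gamma|}$. They then only redefine $Z^{\rm UV}$ below. For our value $\gamma=-0.3$, a dimension above 4.6 suffices. As usual, an axion is assumed to relax the QCD angle.}

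Let us define $f_k=\sum_ih^{f*}_{ik}f_i^{\rm el}$. In these variables
\be
{\cal L}=\sum_{k,l}Z^{\rm UV}_{kl}\,\bar f_k\,i\gamma^\mu D_\mu f_l+\sum_k\left(\bar f_k{\cal O}_{fk}+{\rm h.c.}\right),\qquad Z^{\rm UV}=(h^\dagger h)^{-1}\,.
\ee
If we give $f_k$ the charge of ${\cal O}_{fk}$, only the off-diagonal entries of $Z^{\rm UV}$ break $U(1)^3\times{\rm CP}$. Now integrate out the strong sector, treating the $f_k$ as external sources. The result does not depend on $Z^{\rm UV}$. Hence \emph{every induced operator conserves the three numbers and has a real coefficient in this basis}.

In particular, the induced kinetic term is diagonal:
\be
Z=Z^{\rm UV}+{\rm diag}(\Sigma_1,\Sigma_2,\Sigma_3)\,,\qquad
\Sigma_k=\int\frac{ds}{s}\,\rho_k(s)\equiv\int_{\Lambda_k}^{\LUV}\frac{d\mu}{\mu}\,\sigma_k(\mu)\,.
\ee
Here $\rho_k\geq0$ is the spectral density of ${\cal O}_{fk}$, and $\sigma_k\propto\mu^{2\gamma_{fk}}$ between thresholds. Since $Z^{\rm UV}$ is positive, $|Z^{\rm UV}_{kl}|^2\le Z^{\rm UV}_{kk}Z^{\rm UV}_{ll}$. For $k\ne l$ it follows that
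\be
\frac{|Z_{kl}|}{\sqrt{Z_{kk}Z_{ll}}}\le s_ks_l\,,\qquad s_k^2\equiv\frac{Z^{\rm UV}_{kk}}{Z^{\rm UV}_{kk}+\Sigma_k}\,.
\label{align}
\ee
Write $\sigma_k(\LUV)=\epsilon_{\rm UV}^2Z^{\rm UV}_{kk}$, with $\epsilon_{\rm UV}\sim1$. For a relevant mixing, keeping only the part of $\Sigma_k$ above $\Lambda_0$ gives
\be
s_k^{-2}\geq1+\frac{\epsilon_{\rm UV}^2}{2|\gamma_{fk}|}\left[\left(\frac{\LUV}{\Lambda_0}\right)^{2|\gamma_{fk}|}-1\right].
\label{sk}
\ee
Equations~(\ref{align}) and (\ref{sk}) do not require equal $\gamma_{fk}$. Moreover, since $\rho_k\ge0$, the dynamics below $\Lambda_0$ can only reduce $s_k$. The alignment therefore survives if the mixings later become irrelevant, small and unequal.

We now rescale $\hat f_k=f_k/\sqrt{(Z^{-1})_{kk}}$ and define the mixings $\epsilon_{fk}^2(\mu)=\sigma_k(\mu)(Z^{-1})_{kk}$. When no argument is shown, $\mu=\Lambda_k$ is understood. In terms of canonical fields, $\hat f=A_ff^{\rm can}$, where $A_fA_f^\dagger$ is $Z^{-1}$ rescaled to have unit diagonal. A unitary rotation of $f^{\rm can}$ makes $A_f$ upper triangular. By (C) and \eq{align},
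\be
A_Q=1+O(\delta)\,,\qquad A_u=1+O(\delta_u)\,,
\ee
with $\delta,\delta_u\ll1$, while $A_d$ is a generic matrix with unit rows. For the anomalous dimensions of Appendix~\ref{app:dim}, $s_ks_l<10^{-4}$ for the doublets and $\delta_u\lesssim10^{-2}$. Elementary loops add a few times $10^{-4}$ to $\delta$ (Appendix~\ref{app:loop}). We use $\delta=10^{-3}$ to cover both effects.

The Yukawa couplings are real and diagonal in the hatted fields,
\be
{\cal L}_Y=\sum_k\left(y^u_k\,\bar{\hat Q}_k\tilde H\hat u_k+y^d_k\,\bar{\hat Q}_kH\hat d_k\right),\qquad
y^f_k\simeq\frac{g_*\epsilon_{Qk}\epsilon_{fk}}{n_k^{\,d_H-1}}\,,\qquad n_k\equiv\frac{\Lambda_k}{\LIR}\,.
\label{yuk}
\ee
The up matrix is $A_Q^\dagger y^uA_u$. By triangularity, its $ij$ entry involves only the $y^u_k$ with $k\le\min(i,j)$. Its eigenvalues are therefore $y^u_k\simeq Y_{u,c,t}$, where $Y_f=m_f/v$ and $v=174$~GeV. Its left rotation angles are at most of order $\delta_uY_u/Y_c$ and $\delta_uY_c/Y_t$, both below $\delta$.

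The down components of the doublets are thus $\hat Q=L\,d_L$ with $L=[1+O(\delta)]V$, where $V$ is the CKM matrix and $d_L$ denotes mass eigenstates. Write also $\hat d=W d_R$. The mass basis is defined by $L^\dagger y^dW={\rm diag}(Y_d,Y_s,Y_b)$, which fixes $W$ completely:
\be
W_{kj}=\frac{[(L^\dagger)^{-1}]_{kj}\,Y_j}{y^d_k}\ \xrightarrow{\ \delta\to0\ }\ \frac{V_{kj}Y_j}{y^d_k}\,.
\label{W}
\ee
No right-handed angle or phase is left free. With $\lambda_k^{ij}=V^*_{ki}V_{kj}$, the three types of bilinear become, for $\delta\to0$,
\begin{align}
\bar{\hat Q}_k\gamma^\mu\hat Q_k&\supset\lambda_k^{ij}\;\bar d_{Li}\gamma^\mu d_{Lj}\,,\nonumber\\
\bar{\hat d}_k\gamma^\mu\hat d_k&=\lambda_k^{ij}\,\frac{Y_iY_j}{(y^d_k)^2}\;\bar d_{Ri}\gamma^\mu d_{Rj}\,,\label{bil}\\
y_k^d\,\bar{\hat Q}_k\hat d_k&\supset\lambda_k^{ij}\,Y_j\;\bar d_{Li}d_{Rj}\,.\nonumber
\end{align}

For numerical work we use the Yukawa couplings at 1~TeV,
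\be
\begin{aligned}
Y_{u,c,t}&=(6.3\times10^{-6},\ 3.1\times10^{-3},\ 0.86)\,,\\
Y_{d,s,b}&=(1.4\times10^{-5},\ 2.7\times10^{-4},\ 1.4\times10^{-2})\,.
\end{aligned}
\ee
The rows of $W$ have unit norm, so $(y^d_k)^2=\sum_j|V_{kj}|^2Y_j^2$. This gives $y^d_k=(8.1\times10^{-5},\,6.4\times10^{-4},\,1.4\times10^{-2})$. Any invertible $W$ with unit rows arises from some $h^d$, so the measured masses, angles and phase are reproduced. They correspond to $|\det W|\simeq0.07$, against a typical value $0.5$ for random rows. This mild accident is the analogue of the condition $\alpha_R^{ds,db}\sim5$ in Ref.~\cite{PP}.

Our benchmark is
\be
g_*=3\,,\qquad\epsilon_{Qk}=(0.10,\ 0.05,\ 0.30)\,,\qquad n_k^{\,d_H-1}=(36,\ 9,\ 1)\,.
\label{bench}
\ee
For any $d_H$, \eq{yuk} then gives
\be
\epsilon_{dk}\simeq(0.010,\ 0.038,\ 0.016)\,,\qquad\epsilon_{uk}\simeq(7.6\times10^{-4},\ 0.19,\ 0.96)\,.
\label{bench2}
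\ee
The down masses and the CKM angles owe their hierarchy mostly to the thresholds. The steeper up hierarchy also uses the running.

\section{Consequences for flavor and CP violation}

We set unknown order-one coefficients to one and consider one operator at a time. Bounds are quoted on $\LIR$ at fixed $n_k$.

\subsection{\boldmath $\Delta F=2$ transitions}

The important operators are ${\cal Q}_1^{ij}=(\bar d_{Li}\gamma^\mu d_{Lj})^2$ and ${\cal Q}_4^{ij}=(\bar d_{Ri}d_{Lj})(\bar d_{Li}d_{Rj})$. Their limits are in Table~\ref{tab:exp}.

\begin{table}[t]
\centering\small
\begin{tabular}{c|cc|cc}
&Re $C_1$&Im $C_1$&Re $C_4$&Im $C_4$\\\hline
$sd$&$1.3\times10^3$&$2.2\times10^4$&$1.9\times10^4$&$2.8\times10^5$\\
$cu$&$2.0\times10^3$&$1.2\times10^4$&$5.9\times10^3$&$3.3\times10^4$\\
$bd$&$1.0\times10^3$&$1.1\times10^3$&$2.7\times10^3$&$3.1\times10^3$\\
$bs$&$220$&$390$&$500$&$850$
\end{tabular}
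\caption{\it Lower limits on $|C|^{-1/2}$ in TeV, from Table~1 of Ref.~\cite{SV}. The $C_4$ entries include a factor 1.2 for QCD running from the weak scale to 1~TeV.}
\label{tab:exp}
\end{table}

A four-quark operator conserves the three numbers only if its family indices are paired as $(\bar kk)(\bar ll)$ or $(\bar kl)(\bar lk)$. By Eqs.~(\ref{W}) and (\ref{bil}), both pairings give the factor $V^*_{ki}V_{kj}V^*_{li}V_{lj}$. For $\delta\to0$ we conclude that
\be
C_1^{ij}=\sum_{k\le l}a_{kl}\,\lambda^{ij}_k\lambda^{ij}_l\,,\qquad
C_4^{ij}=Y_iY_j\sum_{k,l}b_{kl}\,\lambda^{ij}_k\lambda^{ij}_l\,,\qquad a_{kl},\,b_{kl}\in\mathbb R\,.
\label{form}
\ee
For kaons, choose the usual phase convention in which $\lambda_1=V_{us}^*V_{ud}\equiv\lambda_c\simeq0.22$ is real. The Jarlskog invariant is $J=\lambda_1{\rm Im}\,\lambda_3\simeq3.1\times10^{-5}$. Unitarity gives $\lambda_2=-\lambda_1-\lambda_3$, and $|\lambda_3|\ll\lambda_1$. Therefore
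\be
\begin{gathered}
{\rm Im}\,\lambda_1^2=0\,,\qquad{\rm Im}\,\lambda_2^2\simeq2J\,,\qquad{\rm Im}\,\lambda_3^2=2J\,{\rm Re}\,\lambda_3/\lambda_1\,,\\
{\rm Im}\,\lambda_1\lambda_3=-{\rm Im}\,\lambda_1\lambda_2\simeq-{\rm Im}\,\lambda_2\lambda_3\simeq J\,.
\end{gathered}
\label{jarl}
\ee
Every contribution to $\epsilon_K$ is proportional to $J$, whatever the thresholds, the mixings and $d_H$.

A nonzero $\delta$ shifts $\lambda_{1,2}$ by $O(\delta)$ and $\lambda_3$ by $O(\delta|V_{ts}|)$. The second shift is about a third of ${\rm Im}\,\lambda_3$, and we neglect it. The first gives
\be
|{\rm Im}\,\lambda_k\lambda_l|\lesssim J'\equiv2(J+\lambda_c\delta)\simeq5\times10^{-4}\qquad(k,l\le2)\,.
\label{Jp}
\ee

We next estimate $a_{kl}$ and $b_{kl}$. An operator made of two family-$k$ currents has coefficient $g_*^2\epsilon_{fk}^2\epsilon_{f'k}^2/\Lambda_k^2$. Using \eq{yuk} to eliminate $\epsilon_{dk}/y^d_k$,
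\be
a_{kk}\sim\frac{g_*^2\epsilon_{Qk}^4}{n_k^2\LIR^2}\,,\qquad b_{kk}\sim\frac{R_k^2}{\LIR^2}\,,\qquad R_k\equiv n_k^{\,d_H-2}\,.
\label{diag}
\ee

Currents of different families also interact. The threshold $\Lambda_k$ leaves a coupling $(g_*^2\epsilon_{fk}^2/\Lambda_k^2)\,\bar{\hat f}_k\gamma^\mu\hat f_k\,{\cal J}_\mu$ to the currents ${\cal J}_\mu$ of the remaining strong sector. Unitarity requires ${\rm Dim}[{\cal J}]\geq3$. The color current saturates this bound, so the coupling is not diluted by running. A heavier family couples to ${\cal J}$ in proportion to the fraction of its kinetic term generated below $\Lambda_k$. For the top doublet this fraction is at most about
\be
F=\epsilon_{Q3}^2+\int_{\LIR}^{\Lambda_1}\frac{d\mu}{\mu}\,\epsilon_{Q3}^2(\mu)\simeq0.09+\frac{0.13}{d_H-1}\,,
\label{F}
\ee
where the first term accounts for the resonances at $\LIR$ and the numbers follow from Appendix~\ref{app:dim}. For $k=1,2$ we obtain
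\be
a_{k3}\sim\frac{g_*^2\epsilon_{Qk}^2F}{n_k^2\LIR^2}\,,\qquad b_{3k}\sim\frac{F}{\epsilon_{Qk}^2}\frac{R_k^2}{\LIR^2}\,.
\label{cross}
\ee
The same rule shows that, for \eq{bench}, the remaining products of currents do not exceed the terms in \eq{diag}. The pairing $(\bar kl)(\bar lk)$ is at most the geometric mean of the two corresponding $(\bar kk)(\bar ll)$ terms, so it adds no stronger bound.

Combining Eqs.~(\ref{form})--(\ref{cross}) with Table~\ref{tab:exp}, we find for $k=1,2$, in TeV,
\begin{align}
\Delta M_K:&&\LIR&\gtrsim286\,\frac{g_*\epsilon_{Qk}^2}{n_k}\,,&\LIR&\gtrsim0.26\,R_k\,,\label{b1}\\
\epsilon_K\ \text{(light--light)}:&&\LIR&\gtrsim490\,\frac{g_*\epsilon_{Qk}^2}{n_k}\,,&\LIR&\gtrsim0.39\,R_k\,,\label{b2}\\
\epsilon_K\ \text{(light--top)}:&&\LIR&\gtrsim122\,\frac{g_*\sqrt F\,\epsilon_{Qk}}{n_k}\,,&\LIR&\gtrsim0.096\,\frac{\sqrt F\,R_k}{\epsilon_{Qk}}\,.\label{b3}
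\end{align}
The left column comes from ${\cal Q}_1$ and the right one from ${\cal Q}_4$. The numbers in the three rows are the entries of Table~\ref{tab:exp} multiplied by $\lambda_c$, $\sqrt{J'}$ and $\sqrt J$, with an extra $\sqrt{Y_dY_s}$ for ${\cal Q}_4$.

The pure top term $a_{33}$ gives $\LIR\gtrsim(6.6,\ 9.5,\ 9.0)\,g_*\epsilon_{Q3}^2$~TeV from $\epsilon_K$, $B_d$ mixing and $B_s$ mixing. We used $|{\rm Im}\,\lambda_3^2|=9\times10^{-8}$, $|V_{td}|=8.6\times10^{-3}$ and $|V_{ts}|=0.041$. This is the top-mediated effect of Ref.~\cite{PP}, which our mechanism leaves unchanged.

Table~\ref{tab:res} gives the values for the benchmark. Its last column bounds the whole interval $2\le d_H\le3$. To see this, set $p=1/(d_H-1)$ and $N_k=n_k^{d_H-1}$, which \eq{bench} holds fixed. Then $1/n_k=N_k^{-p}$ and $R_k=N_k^{1-p}$. Each bound in Eqs.~(\ref{b1})--(\ref{b3}) is proportional to $N_k^{-p}$ or $\sqrt F\,N_k^{-p}$. Since $d\ln\sqrt F/dp\le0.42<\ln N_k$, each one increases with $d_H$.

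\begin{table}[t]
\centering\small
\begin{tabular}{l|ccc}
&$d_H=2$&$d_H=2.5$&$d_H=3$\\\hline
$(\Lambda_1,\Lambda_2)/\LIR$&$(36,\,9)$&$(10.9,\,4.3)$&$(6,\,3)$\\\hline
$\Delta M_K$, ${\cal Q}_1$&0.2&0.8&1.4\\
$\Delta M_K$, ${\cal Q}_4$&0.3&0.8&1.5\\
$\epsilon_K$, light--light, ${\cal Q}_1$&0.4&1.4&2.5\\
$\epsilon_K$, light--light, ${\cal Q}_4$&0.4&1.3&2.3\\
$\epsilon_K$, light--top, ${\cal Q}_1$&1.0&1.8&2.4\\
$\epsilon_K$, light--top, ${\cal Q}_4$&0.9&1.7&2.3\\
Top-mediated $\Delta F=2$&2.6&2.6&2.6\\
$\Delta F=1$&1.7&1.7&1.8\\
EDMs, lepton flavor violation&$\lesssim0.3$&$\lesssim0.3$&$\lesssim0.3$\\\hline\hline
Generic thresholds: $\epsilon_K$, \eq{old}&8&27&48\\
Generic thresholds: three-gluon operator&37&37&37
\end{tabular}
\caption{\it Lower bounds on $\LIR$ in TeV for the benchmark~(\ref{bench}). The last two rows refer to the scenario of Ref.~\cite{PP}, with the same $g_*$ and $\Lambda_d=\Lambda_1$.}
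\label{tab:res}
\end{table}

The other $\Delta F=2$ effects are weaker. For $B_s$ and $B_d$ mixing, the pair $(122,\,0.096)$ in \eq{b3} becomes at most $(16,\,0.07)$ and $(10,\,0.012)$. Purely right-handed operators, with coefficient $(g_*\epsilon_{dk}^2W^*_{ki}W_{kj}/\Lambda_k)^2$, give bounds below 0.3~TeV. Operators like $(\bar s_Rd_L)^2$ need two Higgs fields and are discussed in Section~\ref{sec:higgs}. Finally, $D$ mixing vanishes with the misalignment. Its leading coefficient, $(g_*\epsilon_{Q1}^2\delta/\Lambda_1)^2$, gives a bound below 0.1~TeV.

\subsection{Neutron EDM}
\label{sec:edm}

Dipoles have the structure of the last line of \eq{bil}. In the down sector their coefficients are
\be
D_{ij}=\kappa\,m_j\sum_k\frac{c_k}{\Lambda_k^2}\,\lambda_k^{ij}\,,\qquad c_k\in\mathbb R\,.
\label{dip}
\ee
Since $\lambda_k^{jj}=|V_{kj}|^2$, the EDMs vanish for $\delta\to0$. At first order, $\lambda_k^{dd}$ is shifted by terms $\delta\,V^*_{kd}V_{ld}$ with $l\ne k$, so its imaginary part is at most about $2\lambda_c\delta$. The anarchic bound is $\LIR\gtrsim60\sqrt\kappa$~TeV~\cite{GRRV}. Multiplying it by $\sqrt{2\lambda_c\delta}$ gives 0.3~TeV, even if we ignore the suppression by the thresholds. In the up sector a phase needs two off-diagonal entries, so it is smaller.

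Flavor-blind CP violation needs an elementary loop and a CP-odd $U(1)^3$ invariant built from the kinetic matrices. Such an invariant either involves two species, one of them aligned, or equals ${\rm Im}\,(Z^d_{12}Z^d_{23}Z^d_{31})$. The first case is suppressed at least by $\kappa\delta$ or $\kappa^2\delta_u$, and the second by $\kappa^3(\epsilon_{d1}\epsilon_{d2}\epsilon_{d3})^2$. The effective phase is therefore below about $6\times10^{-5}$. The three-gluon bound falls from 37~TeV to less than 0.3~TeV.

\subsection{\boldmath $\Delta F=1$ transitions}

Unless stated otherwise, we use here the limits collected in Table~1 of Ref.~\cite{PP}. The strongest limit on a $b\to s\gamma$ dipole is 35~TeV, and \eq{dip} turns it into $\LIR\gtrsim35\sqrt{\kappa|V_{ts}|}\TeV=1.7$~TeV. The opposite chirality is suppressed by $m_s/m_b$. In the same way $b\to d\gamma$ gives 1.0~TeV and $\epsilon'/\epsilon$ gives 0.3~TeV. Direct CP violation in charm gives $120\sqrt\kappa$~TeV in the anarchic case~\cite{GRRV}. Here this is multiplied by $\sqrt{\delta/\lambda_c}/n_2$, which leaves at most 0.7~TeV.

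The left-handed $Z$ couplings would have coefficients $g_*^2\epsilon_{Qk}^2\lambda_k^{ij}/\Lambda_k^2$, but $P_{LR}$ cancels them at leading order. Gauge couplings and top loops leave a remainder, which we estimate by replacing $g_*^2$ with one. The limit of 225~TeV for $s\to d$ then gives
\be
\LIR\gtrsim105\,\frac{\epsilon_{Qk}}{n_k}\TeV\qquad(k=1,2)\,,
\ee
which is at most 1.8~TeV. The $k=3$ term gives 1.3, 1.4 and 1.7~TeV from $s\to d$, $b\to s$ and $Z\to b\bar b$. The right-handed couplings are $Y_iY_j\lambda_k^{ij}R_k^2/(\epsilon_{Qk}\LIR)^2$. Measured against the same limits, they give bounds below 0.6~TeV.

\subsection{Electron EDM and lepton flavor violation}

For leptons we take three further constituents, with their own conserved numbers and thresholds. We give all six mixings $\gamma=-0.3$, so that $\epsilon_\ell^2\simeq2|\gamma|=0.6$ at the thresholds. The masses are then set by the scales alone, through $n_\ell^{d_H-1}=g_*\epsilon_\ell^2/Y_\ell$. For $d_H\le3$ this gives $n_{e,\mu,\tau}\gtrsim(790,\,54,\,13)$. With the $\LUV$ of Appendix~\ref{app:dim}, \eq{sk} gives $s_ks_l\lesssim2\times10^{-4}<\delta$ for both chiralities.

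In the triangular basis the electron appears only in the first hatted field. It enters the others through rotations of order $\delta\,m_e/m_{\mu,\tau}$. A phase needs two off-diagonal entries. Hence
\be
|D_{e\mu}|,\,|D_{\mu e}|\lesssim\frac{\kappa\,\delta\,m_e}{\Lambda_\tau^2}\,,\qquad|{\rm Im}\,D_{ee}|\lesssim\frac{\kappa\,\delta^2m_e}{\Lambda_\tau^2}\,.
\ee
The limit ${\rm BR}(\mu\to e\gamma)<1.5\times10^{-13}$, quoted in Ref.~\cite{DEPS}, means $|D_{e\mu}|<m_\mu/(1260\TeV)^2$. It requires only $\Lambda_\tau\gtrsim0.7$~TeV. The limit $|d_e|<4.1\times10^{-30}\,e$~cm~\cite{JILA} corresponds to $2200\sqrt\kappa$~TeV for an order-one phase~\cite{GRRV}, and here to $\Lambda_\tau\gtrsim0.5$~TeV. The same measurement raises the Barr--Zee bound of Ref.~\cite{PP} to about 7~TeV. The small phase found in Section~\ref{sec:edm} brings it below 0.1~TeV.

The $Z\mu e$ operator has coefficient $g_*^2\epsilon_\ell^2\delta\,[\Lambda_e^{-2}+(m_e/m_\mu)\Lambda_\mu^{-2}]\lesssim2\times10^{-8}/\LIR^2$. This is far below the limit of about $5\times10^{-6}\TeV^{-2}$ from $\mu\to e$ conversion~\cite{DEPS}. The most important quark--lepton contact term, of order $g_*^2\epsilon_{Q1}^2\epsilon_\ell^2\lambda_c/\Lambda_\tau^2$, contributes to $K\to\pi\nu_\tau\bar\nu_\tau$. For $\LIR=3$~TeV it is at most of order 10\% of the SM amplitude.

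\section{Variations of the scenario}

It is useful to see what changes when an ingredient is modified.

\begin{itemize}
\item {\bf Other thresholds and larger \boldmath$d_H$.} Multiplying the two bounds in \eq{b3} eliminates $\epsilon_{Qk}$:
\be
\LIR\gtrsim3.4\,\sqrt{g_*F}\;n_k^{(d_H-3)/2}\TeV\,.
\label{crit}
\ee
Barring cancellations, this holds for any light-quark mixings, even with perfect alignment. For $d_H<3$, raising a threshold relaxes it, and the separation is limited instead by $R_k$. At $\LIR=3$~TeV, \eq{b1} allows $R_k\lesssim12$, and \eq{b2} allows $R_k\lesssim8$ if $\delta=10^{-3}$. For $d_H>3$, raising a threshold strengthens \eq{crit}, and $F\geq0.09$ implies $n_k^{d_H-3}\lesssim3$ for $g_*=3$. Thus $d_H=3$ is the value at which separating the scales stops helping.

\item {\bf No relevant stage.} Without (C), the factor $J'$ is replaced by $\lambda_c$ and we return to \eq{old}. The accidental symmetries alone do not protect $\epsilon_K$.

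\item {\bf Generic thresholds.} Ref.~\cite{PP} noted that compositeness can suppress the couplings of the heavier doublets at $\Lambda_d$. Without (A) this gains little. That threshold still generates $(\bar Q_1\gamma^\mu Q_1)(\bar s_R\gamma_\mu d_R)$ with an arbitrary phase and coefficient $\alpha_R^{ds}Y_d^2R_1^2/\LIR^2$, where $\alpha_R^{ds}\sim1/\lambda_c$. The Cabibbo rotation turns it into $C_4\sim Y_d^2R_1^2/\LIR^2$, which requires $\LIR\gtrsim4R_1$~TeV.

\item {\bf No \boldmath$P_{LR}$.} The bounds from left-handed $Z$ couplings grow by a factor $g_*$, to about 5~TeV. The others do not change.
\end{itemize}

\section{Higgs couplings and neutrino masses}
\label{sec:higgs}

Corrections to the Higgs couplings also follow the last line of \eq{bil}. They are at most of order $\xi Y_j\lambda_k^{ij}/\sqrt2$, with real coefficients, where $\xi=2g_*^2v^2/\LIR^2\simeq0.06$ at $\LIR=3$~TeV. Higgs exchange then generates $(\bar s_Rd_L)^2$ with coefficient
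\be
\frac{\xi^2Y_s^2}{4m_h^2}\,\lambda_k\lambda_l\simeq4\times10^{-9}\,\lambda_k\lambda_l\TeV^{-2}\,.
\ee
The contact term with two Higgs fields is smaller. The phases obey Eqs.~(\ref{jarl}) and (\ref{Jp}). The coefficient is about a quarter of the light--light $C_4$ at $d_H=3$, and this operator is less constrained than ${\cal Q}_4$~\cite{PP}. No new bound arises.

Dirac neutrinos can be treated like the down quarks, by adding singlets with irrelevant mixings. Their generic kinetic matrix gives large lepton mixing angles if the three $y^\nu_k$ are comparable. This accommodates the data but does not explain them. The required mixings are of order $10^{-7}$ or smaller and do not affect the estimates above.

\section{Conclusions}

We have shown that multi-scale flavor can pass present flavor and CP bounds at $\LIR=3$~TeV for $2\le d_H\le3$. The original scenario was restricted to $d_H\lesssim2$. Even there it now needs about 8~TeV because of $\epsilon_K$, and more because of EDMs.

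The improvement has two sources. Constituent thresholds conserve CP and family numbers accidentally, and a relevant stage of running passes these symmetries on to all fermions except the down singlets. The $\Delta F=2$ coefficients then take the real form of \eq{form}. Nothing is imposed on the elementary couplings, and no two families are required to be degenerate.

The scenario can be distinguished from that of Ref.~\cite{PP}, which placed the EDMs close to their limits. Here EDMs, $\mu\to e$ transitions and $D$ mixing are strongly suppressed. Deviations should appear first in $B$ physics, with nearly CKM-like phases, and in $\epsilon_K$, where the light--top operators spoil the correlation with $B$ mixing. The main open problem is to find a gauge theory with suitable anomalous dimensions that also keeps the SM couplings perturbative up to $\LUV$.

\appendix

\section{Anomalous dimensions and a five-dimensional picture}
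\label{app:dim}

We give a flow that reaches Eqs.~(\ref{bench}) and (\ref{bench2}) from $\epsilon_{\rm UV}\sim1$. Take $\Lambda_0=10^3\Lambda_1$ and $\LUV=10^6\Lambda_0$. The scale $\Lambda_0$ can be the mass of a constituent that carries no family number. Choose the $\gamma_{fk}$ as follows:
\begin{center}\footnotesize
\begin{tabular}{c|ccc|ccc|ccc}
&$Q_1$&$Q_2$&$Q_3$&$u_1$&$u_2$&$u_3$&$d_1$&$d_2$&$d_3$\\\hline
$\mu>\Lambda_0$&$-0.3$&$-0.3$&$-0.3$&0.35&$-0.3$&$-0.46$&0.34&0.24&0.30\\
$\Lambda_1<\mu<\Lambda_0$&0.24&0.35&0.23&0.35&0.12&$-0.46$&0&0&0\\
$\mu<\Lambda_1$&--&0&$-0.31(d_H-1)$&--&0&$-0.46$&--&0&0
\end{tabular}
\end{center}
All values respect the unitarity bound $\gamma\geq-1$. For simplicity we keep them fixed across the other thresholds.

In each interval $\epsilon(\mu)\propto\mu^\gamma$. For $u_1$ and $d_k$, the power law starting from $\epsilon\sim1$ gives \eq{bench2} to within about 10\%. For the other fields the normalization follows from $\int\epsilon^2\,d\mu/\mu\simeq1-s^2$. For example,
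\be
\epsilon_{Q1}^2(\Lambda_0)\left[\frac1{0.6}+\frac{1-10^{-1.44}}{0.48}\right]\simeq1\,.
\ee
This gives $\epsilon_{Q1}(\Lambda_0)=0.52$ and $\epsilon_{Q1}(\Lambda_1)=0.52\times10^{-0.72}=0.10$. In the same way, $\epsilon_{Q2}$, $\epsilon_{Q3}$ and $\epsilon_{u2}$ equal $0.05$, $0.10$ and $0.19$ at $\Lambda_1$, and $\epsilon_{u3}^2(\LIR)=0.92$.

Below $\Lambda_1$, $\epsilon_{Q3}^2$ grows as a power from $0.01$ to $0.09$. The integral in \eq{F} is therefore $(0.08/\ln9)\ln n_1=0.13/(d_H-1)$. For the doublets and for $u_2$ we have $s^2\simeq10^{-3.6}\,\epsilon^2(\Lambda_0)<10^{-4}$, and $s$ is smaller still for $u_3$.

Any two anomalous dimensions add up to at most 0.7, which is less than both 1 and $d_H-1$. Four-fermion operators and Yukawa couplings are thus dominated by the lowest scale at which they can be generated, as we assumed. Generic contact terms at $\LUV\gtrsim10^{10}$~TeV are negligible.

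In a warped extra dimension, the bulk fermions of family $k$ end on a brane at $\Lambda_k$. Their bulk masses are $c=1/2+\gamma$, and $\epsilon^2(\mu)$ is the density of the zero mode. Assumption (A) becomes a bulk $U(1)^3\times{\rm CP}$ symmetry broken arbitrarily on the UV brane. Equation~(\ref{align}) then says that zero modes peaked near $\Lambda_0$ hardly feel that brane.

\section{Misalignment from elementary loops}
\label{app:loop}

Loops of elementary fermions depend on $Z^{\rm UV}$, so they correct the exact statements of Section~\ref{sec:frame}. We estimate them by power counting. The largest effect comes from $d_R$, which is not aligned. It mixes ${\cal O}_{Qk}$ with ${\cal O}_{Ql}$ through an anomalous dimension of order $\kappa\,\epsilon_{dk}(\mu)\epsilon_{dl}(\mu)$.

A mixing generated at the scale $\mu$ is shared by everything below $\mu$. It can be absorbed into the definition of $Q_k$, except in the fraction $w(\mu)$ of the kinetic term that was generated above $\mu$. This gives
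\be
\delta_{kl}\sim\kappa\int_{\max(\Lambda_k,\Lambda_l)}^{\LUV}\frac{d\mu}{\mu}\;w\;\epsilon_{dk}\,\epsilon_{dl}\,\max\left(\frac{\epsilon_{Qk}}{\epsilon_{Ql}},\frac{\epsilon_{Ql}}{\epsilon_{Qk}}\right),
\ee
with all factors evaluated at $\mu$. Below $\Lambda_0$ we use $w\le1$. Above it, the flow of Appendix~\ref{app:dim} gives $w\lesssim0.55\,(\Lambda_0/\mu)^{0.6}$, which nearly compensates the growth of $\epsilon_{dk}\epsilon_{dl}$.

In units of the low-energy value of $\epsilon_{dk}\epsilon_{dl}$, the integral is at most about 16, 18 and 16 for $kl=12$, $23$ and $13$. With $\kappa=0.057$,
\be
(\delta_{12},\ \delta_{23},\ \delta_{13})\lesssim(3,\ 6,\ 1)\times10^{-4}\,.
\ee
Finite threshold corrections have the same form without the logarithm. Loops of $Q$ and $u$ are proportional to their own residual misalignment and change $s_ks_l$ only by a factor of order one. These corrections can differ from one operator to another, and \eq{Jp} allows for this. Their sum is below the value $\delta=10^{-3}$ used in the text.

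\begin{thebibliography}{99}\small
\bibitem{Kaplan} D.~B.~Kaplan, Nucl.\ Phys.\ B {\bf 365} (1991) 259.
\bibitem{GRRV} A.~Glioti, R.~Rattazzi, L.~Ricci and L.~Vecchi, ``Exploring the flavor symmetry landscape,'' arXiv:2402.09503.
\bibitem{PP} G.~Panico and A.~Pomarol, ``Flavor hierarchies from dynamical scales,'' arXiv:1603.06609.
\bibitem{RW} M.~Redi and A.~Weiler, ``Flavor and CP invariant composite Higgs models,'' arXiv:1106.6357.
\bibitem{Barbieri} R.~Barbieri, D.~Buttazzo, F.~Sala, D.~M.~Straub and A.~Tesi, arXiv:1211.5085.
\bibitem{Decon} ``A composite theory of Higgs and flavour,'' arXiv:2512.19650.
\bibitem{ARS} K.~Agashe, L.~Ricci and R.~Sundrum, ``Partial compositeness: from anarchy to symmetry,'' arXiv:2507.05332.
\bibitem{CP} R.~Contino and A.~Pomarol, ``Holography for fermions,'' hep-th/0406257.
\bibitem{NS} A.~E.~Nelson and M.~J.~Strassler, ``Suppressing flavor anarchy,'' hep-ph/0006251.
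\bibitem{CFW} C.~Cs\'aki, A.~Falkowski and A.~Weiler, ``A simple flavor protection for RS,'' arXiv:0806.3757.
\bibitem{FNSV} M.~Frigerio, M.~Nardecchia, J.~Serra and L.~Vecchi, ``The bearable compositeness of leptons,'' arXiv:1807.04279.
\bibitem{DEPS} A.~Di~Lecce, M.~Ekhterachian, M.~Pesut and S.~Stelzl, ``The silence of the dipoles: accidental symmetries in lepton flavor,'' arXiv:2610.10718.
\bibitem{FILSS} J.~Fuentes-Mart\'in, G.~Isidori, J.~M.~Lizana, N.~Selimovi\'c and B.~A.~Stefanek, arXiv:2203.01952.
\bibitem{PLR} K.~Agashe, R.~Contino, L.~Da~Rold and A.~Pomarol, hep-ph/0605341.
\bibitem{VW} C.~Vafa and E.~Witten, Nucl.\ Phys.\ B {\bf 234} (1984) 173; Phys.\ Rev.\ Lett.\ {\bf 53} (1984) 535.
\bibitem{SV} L.~Silvestrini and M.~Valli, ``Model-independent bounds on the Standard Model effective theory from flavour physics,'' arXiv:1812.10913.
\bibitem{JILA} T.~S.~Roussy {\it et al.}, arXiv:2212.11841.
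\end{thebibliography}

\end{document}
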